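\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}

\newcommand{\spinc}{\mathrm{spin}^c}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title[A short proof of the $\spinc$ eigenvalue estimate]{A Short Proof of the Eigenvalue Estimate for the $\spinc$ Dirac Operator on K\"ahler--Einstein Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C27, 53C25, 53C55, 58J50}

\begin{abstract}
We give a short proof of the theorem of R.~Nakad and M.~Pilca which bounds from below the spectrum of the $\spinc$ Dirac operator on a compact K\"ahler--Einstein manifold of positive scalar curvature, and which describes the limiting case by K\"ahlerian Killing $\spinc$ spinors. We write the difference between a positive eigenvalue and the bound as a sum of two squares. When these squares vanish, the Ricci identity yields the Killing equations at once. No twistor operator and no auxiliary eigenvalue estimate is needed.
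\end{abstract}

\maketitle

\section{Introduction}

On a compact Riemannian spin manifold $(M^n,g)$, positive scalar curvature $S$ keeps the spectrum of the Dirac operator $D$ away from zero. The sharp form of this fact is due to Th.~Friedrich~\cite{fr1}: every eigenvalue of $D^2$ is at least $\frac{n}{4(n-1)}\inf_M S$, and the limiting eigenspinors of $D$ are Killing spinors. For K\"ahler manifolds of complex dimension $m$, K.-D.~Kirchberg~\cite{kirch86} obtained the bound $\frac{m+1}{4m}\inf_M S$. It can only be attained for odd $m$, and the role of Killing spinors is then played by K\"ahlerian Killing spinors (see O.~Hijazi~\cite{hij}, and A.~Moroianu~\cite{am} for the classification of the limiting manifolds). For K\"ahler--Einstein manifolds with $m$ even, Kirchberg~\cite{kircheven} later found the sharp bound $\frac{m+2}{4m}S$.

A K\"ahler manifold need not be spin, but it always has $\spinc$ structures. Let $M$ be a compact K\"ahler--Einstein manifold of positive scalar curvature and of index $p$, and let $\mathcal L$ be a $p$-th root of the canonical bundle $K_M$. For each integer $q$ with $p+q$ even, $\mathcal L^q$ is the auxiliary line bundle of a $\spinc$ structure. O.~Hijazi, S.~Montiel and F.~Urbano~\cite{hmu} constructed K\"ahlerian Killing spinors for structures of this kind and conjectured that they are related to an eigenvalue estimate. R.~Nakad and M.~Pilca confirmed this with the following result, whose notation is explained in Section~\ref{prelim}.

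\begin{thm}[{\cite[Theorem~1.1]{np}}]\label{main}
Let $(M^{2m},g,J)$ be a compact K\"ahler--Einstein manifold of index $p$ and scalar curvature $4m(m+1)$. Endow $M$ with the $\spinc$ structure whose auxiliary line bundle is $\mathcal L^q$, where $\mathcal L^p=K_M$, $p+q\in2\mathbb Z$ and $|q|\le p$. Then every eigenvalue $\lambda$ of $D^2$ satisfies
\begin{equation}\label{global}
\lambda\ge\lambda_0:=\Big(1-\frac{q^2}{p^2}\Big)(m+1)^2 .
\end{equation}
The number $\lambda_0$ is an eigenvalue if and only if $b:=\frac qp\cdot\frac{m+1}{2}+\frac{m-1}{2}$ is an integer and $\Gamma(\Sigma_bM\oplus\Sigma_{b+1}M)$ contains a K\"ahlerian Killing $\spinc$ spinor.
\end{thm}

In \cite{np} the condition on $b$ is written $b\in\mathbb N$. This is the same condition unless $q=-p$. In that case $b=-1$, and the limiting spinors are the parallel sections of $\Sigma_0M$, as noted in \cite[Remark~3.7]{np}. Our formulation includes this endpoint.

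The original proof establishes two families of estimates on the subbundles $\Sigma_rM$ of the spinor bundle. One uses the K\"ahlerian twistor operator and the Schr\"odinger--Lichnerowicz formula, and has four limiting cases \cite[Proposition~3.1]{np}. The other uses the holomorphic and antiholomorphic parts of the connection \cite[Theorem~3.5]{np}. The bound \eqref{global} is extracted from the second family by a discussion of the position of $r$, and the limiting case is treated by comparing the two families. The Schr\"odinger--Lichnerowicz formula was recently applied to these structures on rational homogeneous varieties in~\cite{caw}, where it gives the weaker bound $\big(1-\frac{|q|}{p}\big)m(m+1)$.

The proof given here rests on one identity. To each eigenvalue $\lambda>0$ we attach eigenspinors $\varphi$ and $\psi$ of unit $L^2$-norm, lying in consecutive subbundles $\Sigma_rM$ and $\Sigma_{r+1}M$, and we show that
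\begin{equation}\label{key}
\lambda=\lambda_0+\Big(1-\frac qp\Big)\|\nabla^{+}\varphi\|^2+\Big(1+\frac qp\Big)\|\nabla^{-}\psi\|^2 ,
\end{equation}
where $\nabla^+=\nabla^{1,0}$ and $\nabla^-=\nabla^{0,1}$. The degree $r$ has dropped out, so there is nothing to optimize. If both squares vanish, the Ricci identity gives both Killing equations. The twistor operator, the first family of estimates and the comparison of the two families are thus not needed.

The ingredients are classical. The formulas of Lemma~\ref{formulas} appear in \cite[Section~2 and Lemma~3.4]{np}. Those for $D^2$ are Bochner--Kodaira formulas, and Kirchberg used them for the same purpose in the spin case \cite[Section~3]{kircheven}. We prove the lemma in a few lines from the Ricci identity. Pairing eigenspinors of consecutive degrees is also standard (see \cite[Section~1]{kircheven}), and both this device and the commutation formula \eqref{comm} are used in~\cite{np}. What we add is the weighted average leading to \eqref{key}, and the observation that \eqref{comm}, applied to both members of the pair, replaces the twistor argument.

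Theorem~\ref{main} is proved in Section~\ref{eigen}. In Section~\ref{ricci} we observe that, for the inequality itself, the same proof only requires a lower bound on the Ricci curvature.

\section{Preliminaries and notation}\label{prelim}

We collect here the textbook facts that will be used; see \cite{bookspin,fr_book}.

Let $(M^{2m},g,J)$, $m\ge1$, be a compact K\"ahler manifold with a $\spinc$ structure, and let $F_A$ be the curvature of the connection on the auxiliary line bundle. We write $\Sigma M$ for the spinor bundle, $\nabla$ for its connection and $\|\cdot\|$ for $L^2$-norms. Clifford multiplication is parallel and satisfies $X\cdot Y+Y\cdot X=-2g(X,Y)$. All tensors are extended complex linearly, $\{e_j\}$ is a local orthonormal frame, and repeated indices are summed. The Dirac operator $D=e_j\cdot\nabla_{e_j}$ is elliptic and formally self-adjoint.

For a vector field $X$ put $X^\pm=\frac12(X\mp iJX)$, so that $JX^\pm=\pm iX^\pm$. The K\"ahler form $\Omega=g(J\cdot,\cdot)$ acts on spinors as $\frac12e_j\cdot Je_j$. Its eigenbundles $\Sigma_rM$, for the eigenvalues $i(2r-m)$, give a parallel orthogonal splitting
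\[
\Sigma M=\Sigma_0M\oplus\dots\oplus\Sigma_mM,\qquad X^\pm\cdot\Sigma_rM\subset\Sigma_{r\pm1}M,
\]
where $\Sigma_{-1}M=\Sigma_{m+1}M=0$. We call $r$ the \emph{degree}. Since $e_j\cdot e_j^\pm=-m\mp i\Omega$, we have
\begin{equation}\label{contr}
e_j\cdot e_j^+=-2(m-r),\qquad e_j\cdot e_j^-=-2r\qquad\text{on }\Sigma_rM.
\end{equation}
The Dirac operator splits as $D=D^++D^-$, where
\[
D^\pm=e_j^\pm\cdot\nabla_{e_j}=e_j\cdot\nabla_{e_j^\mp}
\]
changes the degree by $\pm1$.

The operators defined by $\nabla^\pm_X:=\nabla_{X^\pm}$ are the orthogonal projections of $\nabla$ onto $\Lambda^{1,0}M\otimes\Sigma M$ and $\Lambda^{0,1}M\otimes\Sigma M$, respectively. Let $\nabla^2_{X,Y}=\nabla_X\nabla_Y-\nabla_{\nabla_XY}$. As $J$ is parallel, $\nabla^2_{X,Y^\pm}\varphi=(\nabla_X(\nabla^\pm\varphi))(Y)$. In particular, this expression vanishes if $\nabla^\pm\varphi=0$, and
\begin{equation}\label{lap}
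(\nabla^\pm)^*\nabla^\pm=\nabla^*\nabla^\pm=-\nabla^2_{e_j,e_j^\pm}.
\end{equation}

Curvature will enter only through the $\spinc$ Ricci identity \cite[Section~3.1]{fr_book}, a consequence of the first Bianchi identity: with $\mathcal R_{X,Y}=\nabla^2_{X,Y}-\nabla^2_{Y,X}$,
\begin{equation}\label{ricid}
e_j\cdot\mathcal R_{X,e_j}\varphi=-\tfrac12\Ric(X)\cdot\varphi+\tfrac12(X\lrcorner F_A)\cdot\varphi .
\end{equation}
The bundle $\mathcal L^q$ always carries the connection induced by the Levi-Civita connection of $K_M$. Its curvature is $F_A=i\frac qp\rho$, where $\rho=\Ric(J\cdot,\cdot)$ is the Ricci form.

Finally, a nonzero spinor $\varphi_r+\varphi_{r+1}\in\Gamma(\Sigma_rM\oplus\Sigma_{r+1}M)$, with $-1\le r\le m$, is a \emph{K\"ahlerian Killing $\spinc$ spinor} if, for some real constant $\alpha\ne0$ and all $X$,
\begin{equation}\label{kks}
\nabla_X\varphi_r=\alpha X^-\cdot\varphi_{r+1},\qquad\nabla_X\varphi_{r+1}=\alpha X^+\cdot\varphi_r .
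\end{equation}
For $r=-1$ or $r=m$, this just means a nonzero parallel section of $\Sigma_0M$ or $\Sigma_mM$, respectively.

\section{The eigenvalue estimate for the $\spinc$ Dirac operator on K\"ahler--Einstein manifolds}\label{eigen}

Throughout this section $M$ is as in Theorem~\ref{main}, so that $\Ric=2(m+1)g$. Put $t=q/p\in[-1,1]$ and
\[
\mu_+=(m+1)(1+t)=2(b+1),\qquad\mu_-=(m+1)(1-t)=2(m-b).
\]
Then $\mu_\pm\ge0$ and $\lambda_0=\mu_+\mu_-$.

\begin{lem}\label{formulas}
For every spinor field $\varphi$ and every vector field $X$,
\begin{equation}\label{comm}
\nabla_{X^\pm}D\varphi=e_j\cdot\nabla^2_{e_j,X^\pm}\varphi-\mu_\pm X^\pm\cdot\varphi .
\end{equation}
Moreover, $D^2$ preserves the degree, and on $\Gamma(\Sigma_rM)$
\begin{equation}\label{bk}
D^2=2(\nabla^+)^*\nabla^++2\mu_+(m-r)=2(\nabla^-)^*\nabla^-+2\mu_-r .
\end{equation}
\end{lem}

\begin{proof}
We have
\[
\nabla_{X^\pm}D\varphi=e_j\cdot\nabla^2_{X^\pm,e_j}\varphi=e_j\cdot\nabla^2_{e_j,X^\pm}\varphi+e_j\cdot\mathcal R_{X^\pm,e_j}\varphi .
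\]
Since $X^\pm\lrcorner F_A=it\Ric(JX^\pm)=\mp t\Ric(X^\pm)$, the Ricci identity \eqref{ricid} shows that the last term is $-\frac{1\pm t}{2}\Ric(X^\pm)\cdot\varphi=-\mu_\pm X^\pm\cdot\varphi$. This is \eqref{comm}.

Now take $X=e_k$ in \eqref{comm}, multiply by $e_k$ and sum over $k$. Using $e_k\cdot e_j=-e_j\cdot e_k-2\delta_{jk}$ and \eqref{lap}, we get
\begin{equation}\label{trace}
D^\mp D+DD^\mp=2(\nabla^\pm)^*\nabla^\pm-\mu_\pm\,e_k\cdot e_k^\pm .
\end{equation}
The left-hand side is $D^+D^-+D^-D^++2(D^\mp)^2$, and the right-hand side preserves the degree. Hence $(D^\mp)^2=0$ for both signs, and the left-hand side equals $D^2$. Inserting \eqref{contr} gives \eqref{bk}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\lambda$ be an eigenvalue of $D^2$; it is nonnegative. The eigenspace is invariant under $D$ and, by Lemma~\ref{formulas}, it splits according to degree. Let $r$ be the lowest degree that occurs in it, and choose an eigenspinor $\varphi\in\Gamma(\Sigma_rM)$ with $\|\varphi\|=1$.

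\smallskip
i) \emph{The estimate for $\lambda>0$.} By the choice of $r$, the spinor $D\varphi$ has no component of degree $r-1$. Thus $\psi:=D\varphi/\sqrt\lambda$ is an eigenspinor of degree $r+1$, with $\|\psi\|=1$ and $D\psi=\sqrt\lambda\,\varphi$. The first formula in \eqref{bk} applied to $\varphi$, and the second applied to $\psi$, give
\begin{equation}\label{pair}
\begin{aligned}
\lambda&=2\|\nabla^+\varphi\|^2+2(m+1)(1+t)(m-r),\\
\lambda&=2\|\nabla^-\psi\|^2+2(m+1)(1-t)(r+1).
\end{aligned}
\end{equation}
Average these equations with the weights $\frac{1-t}{2}$ and $\frac{1+t}{2}$. As $(m-r)+(r+1)=m+1$, the result is
\[
\lambda=(1-t)\|\nabla^+\varphi\|^2+(1+t)\|\nabla^-\psi\|^2+(1-t^2)(m+1)^2 .
\]
This is \eqref{key}, and \eqref{global} follows.

\smallskip
ii) \emph{The limiting case $\lambda=\lambda_0>0$.} Here $|t|<1$, so \eqref{key} forces $\nabla^+\varphi=0$ and $\nabla^-\psi=0$. The first line of \eqref{pair} becomes $\mu_+\mu_-=2\mu_+(m-r)$, that is, $b=r$. Apply \eqref{comm} to $\psi$ with the lower sign and to $\varphi$ with the upper sign. The second derivatives vanish, and we are left with
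\[
\sqrt\lambda\,\nabla_X\varphi=\nabla_{X^-}D\psi=-\mu_-X^-\cdot\psi,\qquad
\sqrt\lambda\,\nabla_X\psi=\nabla_{X^+}D\varphi=-\mu_+X^+\cdot\varphi .
\]
Since $\lambda=\mu_+\mu_-$, these are the equations \eqref{kks} for the spinor $\sqrt{\mu_+}\,\varphi+\sqrt{\mu_-}\,\psi$, with $\alpha=-1$.

\smallskip
iii) \emph{The case $\lambda=0$.} By \eqref{bk}, $\varphi$ is parallel and $\mu_+(m-r)=\mu_-r=0$. So either $r=0$ and $\mu_+=0$, which means $b=-1$, or $r=m$ and $\mu_-=0$, which means $b=m$. In both cases $\lambda=\lambda_0=0$, and $\varphi$ is a K\"ahlerian Killing $\spinc$ spinor in $\Gamma(\Sigma_bM\oplus\Sigma_{b+1}M)$.

\smallskip
iv) \emph{The converse.} Suppose that $b$ is an integer and that $\varphi_b+\varphi_{b+1}\neq0$ satisfies \eqref{kks} for some $\alpha$. Then $\nabla^+\varphi_b=0$ and $\nabla^-\varphi_{b+1}=0$. By \eqref{bk},
\[
D^2\varphi_b=2\mu_+(m-b)\varphi_b=\lambda_0\varphi_b,\qquad
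D^2\varphi_{b+1}=2\mu_-(b+1)\varphi_{b+1}=\lambda_0\varphi_{b+1},
\]
so $\lambda_0$ is an eigenvalue.
\end{proof}

\begin{Remark}
The equations \eqref{pair} also show that $\lambda-\lambda_0\ge2\mu_+(b-r)$ and $\lambda-\lambda_0\ge2\mu_-(r-b)$. If $b$ is not an integer and $\theta$ is its fractional part, then $b-r\ge\theta$ or $r-b\ge1-\theta$. Hence
\[
\lambda\ge\lambda_0+2\min\big(\mu_+\theta,\ \mu_-(1-\theta)\big).
\]
For $q=0$ and $m$ even, the right-hand side is $(m+1)(m+2)=\frac{m+2}{4m}S$, which is the bound of~\cite{kircheven}.
\end{Remark}

\section{K\"ahler manifolds of positive Ricci curvature}\label{ricci}

The Bochner--Kodaira formulas are well known to give inequalities in each degree under a lower Ricci bound; see, e.g., \cite[Theorem~3.1]{savale}. The average taken above combines these inequalities just as it combines the identities \eqref{pair}.

\begin{prop}
The inequality \eqref{global} remains true if the K\"ahler--Einstein metric in Theorem~\ref{main} is replaced by any K\"ahler metric with $\Ric\ge2(m+1)g$.
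\end{prop}

\begin{proof}
The computation in Lemma~\ref{formulas} now gives \eqref{trace} with the last term replaced by
\[
Q^\pm=-\tfrac{1\pm t}{2}\,e_k\cdot\Ric(e_k^\pm).
\]
At a given point, choose an orthonormal basis $f_1,Jf_1,\dots,f_m,Jf_m$ with $\Ric(f_a)=\kappa_af_a$. Then
\[
Q^\pm=\frac{1\pm t}{2}\sum_{a=1}^m\kappa_a\,(1\pm if_a\cdot Jf_a).
\]
Each $if_a\cdot Jf_a$ is a self-adjoint involution commuting with $\Omega$, so $1\pm if_a\cdot Jf_a$ is nonnegative and preserves the degree. As before, it follows that $D^2=2(\nabla^\pm)^*\nabla^\pm+Q^\pm$ preserves the degree. Since $\kappa_a\ge2(m+1)$, we also have $Q^\pm\ge\mu_\pm(m\pm i\Omega)$. On $\Sigma_rM$ this reads $Q^+\ge2\mu_+(m-r)$ and $Q^-\ge2\mu_-r$.

For $\lambda>0$, the relations \eqref{pair} therefore hold with $\ge$ in place of $=$, and the same average gives $\lambda\ge\lambda_0$. For $\lambda=0$, we again obtain $\mu_+(m-r)=\mu_-r=0$, so that $\lambda_0=0$.
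\end{proof}

\end{document}
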